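\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\res}{\mathop{\rm res}\nolimits}
\newcommand{\Asym}{\mathop{\rm Asym}\nolimits}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\para}[2]{\vskip3mm\noindent{\bf #1} #2\par}

\title{On the Residue Axiom for Form Factors of\\ SU(2) Invariant Thirring Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Nakayashiki and Takeyama that their
integral formulae define local operators of the $SU(2)$ invariant Thirring
model. The residue axiom is obtained by moving the contour across two poles,
whose residues are the two terms of the axiom. A normalization constant in
the theorem is corrected.
\end{abstract}

\section{Introduction}
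We consider the problem of checking the axioms for locality for form factors
of the $SU(2)$ invariant Thirring model ($SU(2)$ ITM). Nakayashiki and
Takeyama \cite{NT}, building on Smirnov's work \cite{S2}, wrote down form
factors of arbitrary charge. Their main theorem \cite[Theorem 3]{NT} says that
these satisfy the axioms. In this paper we give a short and self-contained
proof of it.

Two of the three axioms in \cite{S1} are difference equations, and they are
solved by the hypergeometric integrals of \cite{NPT}. The difficulty is the
third one, which prescribes the residue at $\beta_n=\beta_{n-1}+\pi i$. In this
limit the contour of each integration variable is pinched at three points. In
\cite{NT} the pole is first shown to be simple by examining four types of
components. The cycle is then split into two parts. The residue of one part is
computed in three further cases, and that of the other by cyclicity and a
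second computation of the same kind. In the off-shell Bethe ansatz
\cite{BFKZ,BFK} the contributions of the pinches are evaluated with identities
for Bethe vectors and the S-matrix. See \cite{T} for an extension of \cite{NT}
to $SU(N)$ and \cite{KS} for a recent treatment of the sine-Gordon model.

Our argument goes as follows. A singular vector is determined by its
components whose last tensor factor is $v_+$. In these components the rational
part of the integrand does not contain $\beta_n$. We pass to them first, and
then move the contour across the two poles $\beta_{n-1}$ and
$\beta_{n-1}-\pi i$. This gives an exact formula in which all integrals are
regular and the singularity is an explicit pole of a gamma function. One lemma,
read off from the definition of the integrand, shows both that the pole is
simple and that the two residues are the two terms of the axiom. There are no
cases to distinguish and the cycle is not split. Neither cyclicity nor crossing
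symmetry is used in this computation.

Several ingredients are known. Kojima, Miki and Quano \cite{KMQ} use a highest
weight condition to recover the residue axiom from some of its components.
Babujian, Foerster and Karowski \cite{BFK} do so for $SU(N)$, and theirs is the
closest earlier argument. Lemma \ref{red} is a recursion of the type familiar
for Bethe vectors. The division into an analytic part (a) and an algebraic part
(b) is that of \cite{NT}, and we state the condition joining them in the form
due to Jimbo, Miwa, Mukhin and Takeyama \cite{JMMT}. What is added here is the
arrangement which reduces (a) to the single formula (\ref{shift}), together
with a direct check of (b).

Section 2 fixes the model and the axioms. The integrals are recalled in
section 3. The theorem is stated in section 4, where we also explain the
correction of its constant, and it is proved in section 5. The facts from
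\cite{NPT} which are taken as known in \cite{NT} are reproved in appendix A.

\section{SU(2) ITM}
\para{2.1.}{Model.}
Throughout the paper $h=\pi i$ and $n$ is even. Let
$V=\mathbb{C}v_+\oplus\mathbb{C}v_-$ be the vector representation of $sl_2$,
with raising operator $Ev_-=v_+$, $Ev_+=0$. We write
$(V^{\otimes n})^{sing}_\lambda$ for the space of vectors of weight $\lambda$
killed by $E$, where $v_\pm$ has weight $\pm1$. Let $\sP$ be the flip of
$V\otimes V$, and let $\sZ$ move the first factor of a tensor product to the
last place. The S-matrix is $S(\beta)=S_0(\beta)\widehat S(\beta)$ with
\[
\widehat S(\beta)=\frac{\beta-h\sP}{\beta-h},\qquad
S_0(\beta)=\frac{\Gamma(\frac12+\frac{\beta}{2h})\Gamma(-\frac{\beta}{2h})}
{\Gamma(\frac12-\frac{\beta}{2h})\Gamma(\frac{\beta}{2h})}.
\]
It commutes with $E$. The vector
$\mathbf{e}_0=v_+\otimes v_--v_-\otimes v_+$ is killed by $E$.

\para{2.2.}{Axioms for locality.}
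As in \cite{S1,NT}, a local operator means a sequence of
$V^{\otimes n}$-valued functions $f_n(\beta_1,\dots,\beta_n)$, its form
factors, with the following properties.
\begin{description}
\item[(I).] $f_n(\dots,\beta_{j+1},\beta_j,\dots)
=\sP_{j,j+1}S_{j,j+1}(\beta_j-\beta_{j+1})f_n(\dots,\beta_j,\beta_{j+1},\dots)$.
\item[(II).] $\sZ f_n(\beta_1-2h,\beta_2,\dots,\beta_n)
=(-1)^{n/2}f_n(\beta_2,\dots,\beta_n,\beta_1)$.
\item[(III).] For distinct real $\beta_1,\dots,\beta_{n-1}$, the only
singularities of $f_n$ in $0<{\rm Im}\,\beta_n<2\pi$ are at most simple poles
at $\beta_n=\beta_j+h$, and
\begin{equation}\label{III}
2h\res_{\beta_n=\beta_{n-1}+h}f_n
=\bigl(1-(-1)^{\frac n2-1}T\bigr)
\bigl(f_{n-2}(\beta_1,\dots,\beta_{n-2})\otimes\mathbf{e}_0\bigr),
\end{equation}
where $T=S_{n-1,n-2}(\beta_{n-1}-\beta_{n-2})\cdots
S_{n-1,1}(\beta_{n-1}-\beta_1)$.
\end{description}

\section{Solutions of qKZ equation}
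\para{3.1.}{Deformed cocycles.}
For $M=\{m_1<\dots<m_\ell\}\subset\{1,\dots,p\}$ let $v_M\in V^{\otimes p}$
have $v_-$ in the places $M$ and $v_+$ elsewhere. Put
\begin{gather*}
g_M=\prod_{a=1}^\ell\Bigl(\frac1{\alpha_a-\beta_{m_a}}
\prod_{j<m_a}\frac{\alpha_a-\beta_j+h}{\alpha_a-\beta_j}\Bigr)
\prod_{a<b}(\alpha_a-\alpha_b+h),\\
w(\alpha_1,\dots,\alpha_\ell|\beta_1,\dots,\beta_p)
=\sum_{\sharp M=\ell}(\Asym g_M)\,v_M,
\end{gather*}
where $\Asym$ is the signed sum over all permutations of the $\alpha_a$. The
following exchange relation is well known (see appendix A).

\begin{lemma}\label{exch}
$w(\alpha|\dots,\beta_{j+1},\beta_j,\dots)
=\sP_{j,j+1}\widehat S_{j,j+1}(\beta_j-\beta_{j+1})\,
w(\alpha|\dots,\beta_j,\beta_{j+1},\dots)$.
\end{lemma}

\para{3.2.}{Deformed cycles.}
Set $A_a=e^{-\alpha_a}$, $B_j=e^{-\beta_j}$, and let $2\ell\le n$. By a cycle
we mean a polynomial $P(A_1,\dots,A_\ell|B_1,\dots,B_n)$ of degree at most $n$
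in each $A_a$, whose coefficients are symmetric holomorphic functions of
$B\in(\mathbb{C}^\times)^n$. We always write $Q=\Asym P$.

\para{3.3.}{Solutions.}
Define $\Phi(\alpha)=\prod_{j=1}^n\kappa(\alpha-\beta_j)$, where
\[
\kappa(x)=\frac{\Gamma(-\frac12-\frac x{2h})}{(1-e^{-x})\,\Gamma(-\frac x{2h})}
=-\frac{e^{x/2}}{2h}\,\Gamma\Bigl(-\frac12-\frac x{2h}\Bigr)
\Gamma\Bigl(1+\frac x{2h}\Bigr).
\]
The poles of $\kappa$ are simple and lie at $-h,h,3h,\dots$ and
$-2h,-4h,\dots$. The two expressions give
\begin{gather}
\kappa(0)=\sqrt\pi/h,\qquad \res_{-h}\kappa=-i\sqrt\pi,\qquad
\res_{-2h}\kappa=\sqrt\pi,\label{k0}\\
\frac{x+h}{x}\,\kappa(x)=\kappa(x-2h),\qquad
\kappa(x-h)=iS_0(x)\kappa(x-2h),\label{k1}\\
(x+h)(1-e^{-2x})\,\kappa(x)\kappa(x-h)=-2h.\label{k2}
\end{gather}
The integral attached to a cycle $P$ in \cite{NPT,NT} is
\begin{equation}\label{psi}
\Psi_P=\int_{C^\ell}w\,P\prod_{a=1}^\ell\Phi(\alpha_a)\,d\alpha_a
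=\frac1{\ell!}\int_{C^\ell}w\,Q\prod_{a=1}^\ell\Phi(\alpha_a)\,d\alpha_a,
\end{equation}
with $w=w(\alpha|\beta_1,\dots,\beta_n)$. The contour $C$ runs from $-\infty$ to
$+\infty$. For every $j$, the poles $\beta_j-h,\beta_j+h,\dots$ lie above it and
the poles $\beta_j,\beta_j-2h,\dots$ lie below it.

By Stirling's formula $\Phi(\alpha)e^{-k\alpha}=O(|\alpha|^{-n/2})$ for
$0\le k\le n$ at both ends of any horizontal strip, locally uniformly in the
$\beta_j$. Also $w=O(\alpha_a^{\ell-2})$. Hence the integrand is a finite sum of
products of functions of one variable, each $O(|\alpha_a|^{-2})$. So we may
exchange integrations and move contours one variable at a time, and $\Psi_P$ is
holomorphic as long as no $\beta_j-\beta_k$ lies in $h+2h\mathbb{Z}$.

The next result is due to Nakayashiki, Pakuliak and Tarasov \cite{NPT}. A proof
is included in appendix A.

\begin{theorem}\label{npt}
The function $\Psi_P$ takes values in $(V^{\otimes n})^{sing}_{n-2\ell}$. It
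satisfies (I) with $\widehat S$ in place of $S$, and (II) without the factor
$(-1)^{n/2}$.
\end{theorem}

\section{Form factors}
\para{4.1.}{Double gamma function.}
Let $\Gamma_2(x)=\Gamma_2(x|2\pi,2\pi)$ be the double gamma function \cite{JM}.
It has no zeros, its poles are $0,-2\pi,-4\pi,\dots$, and
$\Gamma_2(x)/\Gamma_2(x+2\pi)=(2\pi)^{\frac x{2\pi}-1}\Gamma(\frac x{2\pi})$.
Therefore
\[
\zeta(\beta)=\frac{\Gamma_2(3\pi-i\beta)\Gamma_2(\pi+i\beta)}
{\Gamma_2(2\pi-i\beta)\Gamma_2(i\beta)}
\]
is holomorphic for $-3\pi<{\rm Im}\,\beta<\pi$, is non-zero at $-h$, and
satisfies
\begin{gather}
\zeta(\beta-2h)=\zeta(-\beta)=S_0(\beta)\zeta(\beta),\label{z1}\\
\zeta(-x)\zeta(-x-h)
=\frac{(2\pi)^{3/2}}{\Gamma(\frac12-\frac x{2h})\Gamma(\frac x{2h})}
=\frac{-i\sqrt{2\pi}\,e^{x/2}}{\kappa(x-2h)}.\label{z2}
\end{gather}

\para{4.2.}{Solution of (I) and (II).}
Put
\[
f_P=N_n\Psi_P,\qquad
N_n=e^{\frac n4\sum_{j}\beta_j}\prod_{1\le j<j'\le n}\zeta(\beta_j-\beta_{j'}).
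\]
By Theorem \ref{npt} and (\ref{z1}), $f_P$ satisfies (I) and (II) for every
cycle $P$.

\para{4.3.}{Minimal form factors.}
\begin{defn}
A local operator is $m$-minimal if $f_n=0$ for $n<m$.
\end{defn}

Fix an even $m\ge0$ and integers $0\le r,s\le m/2$, $0\le k_1,\dots,k_r\le m$.
Choose a sign and put $z_j=B_j^{\pm1}$. Let $t_k$ $(k\in\mathbb{Z})$ be
parameters. They may be formal, in which case all statements are read
coefficientwise, or complex numbers almost all of which vanish.

Set $P_n=0$ for $n<m$. For $n\ge m$ set $q=(n-m)/2$, $\ell=r+q$ and
\begin{align}
P_n&=K_n(A_1,\dots,A_r)\prod_{a=r+1}^{\ell}A_a^{n+1-2s+2r-2a},\label{Pn}\\
K_n&=c_n\,\mathcal{E}_nD_n\Bigl(\prod_{j=1}^nB_j\Bigr)^s\prod_{a=1}^rA_a^{k_a},
\qquad \mathcal{E}_n=\exp\Bigl(\sum_kt_k\sum_{j=1}^nB_j^k\Bigr),\nonumber\\
c_n&=(-1)^{\frac m2+qs}\Bigl(\frac{2\pi}{\zeta(-h)}\Bigr)^q
(-2h)^{-q(r+2+\frac n2)}.\label{cn}
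\end{align}
Here
\begin{gather}
D_n=\frac{\det\bigl(1,\,z_j^2,\dots,z_j^{n+m-2},\;
z_jG(B_j),\,z_j^3G(B_j),\dots,z_j^{2q-1}G(B_j)\bigr)_{1\le j\le n}}
{\prod_{j<j'}(z_j-z_{j'})},\label{D1}\\
G(B)=\exp\Bigl(-2\sum_kt_{2k}B^{2k}\Bigr)\prod_{a=1}^r(1-A_a^2B^{-2}).\nonumber
\end{gather}
When $r=0$ we also allow the choice
\begin{equation}\label{D2}
D_n=(-1)^{q(q+1)/2}\exp\Bigl(-\sum_kt_{2k}\sum_{j=1}^nB_j^{2k}\Bigr).
\end{equation}
The function $D_n$ is symmetric and regular in the $B_j$, and has degree at most
$2q$ in each of $A_1,\dots,A_r$. The exponents in (\ref{Pn}) lie between $1$ and
$n-1$. Thus $P_n$ is a cycle.

\begin{theorem}[Nakayashiki and Takeyama]\label{main}
The functions $f_n=f_{P_n}$ take values in $(V^{\otimes n})^{sing}_{m-2r}$ and
satisfy (I), (II), (III). They are therefore the form factors of an $m$-minimal
local operator.
\end{theorem}

\noindent
{\bf Remark.} The cycles $P_n$ are the $P_{n(\pm)}$ of \cite{NT}, except that
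the constant printed in the arXiv version of that paper equals
$(2\pi i)^{-q(q-2)}c_n$. With the printed constant all assertions remain true
but one: the right hand side of (\ref{III}) acquires the factor
$(2\pi i)^{3-2q}$. So the correction (\ref{cn}) is necessary. The residue which
we find below agrees with the one computed in \cite[\S5]{NT}.

\section{Proof of Theorem \ref{main}}
In view of \S4.2 only (III) is left. If $\ell=0$, then $n=m$, the function
$\Psi_{P_n}=P_nv_+^{\otimes n}$ is entire and $f_{n-2}=0$, so (III) holds. From
now on $\ell\ge1$. Write $A'=(A_1,\dots,A_{\ell-1})$,
$B'=(B_1,\dots,B_{n-2})$, and consider the condition
\begin{equation}\label{link}
Q_n(A',B|B',B,-B)
=d_nB^{n-1}\prod_{a<\ell}(1-A_a^2B^{-2})\cdot Q_{n-2}(A'|B'),
\end{equation}
where $Q_n=\Asym P_n$ and
\[
d_n=-\frac{2\pi}{\zeta(-h)}(-2h)^{-\ell-\frac n2-1}.
\]
Replacing $B$ by $-B$ in (\ref{link}) shows that $Q_n(A',-B|B',B,-B)$ is then
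minus the right hand side. The theorem follows from two statements.
\begin{description}
\item[(a).] For any two cycles $P_n$, $P_{n-2}$ related by (\ref{link}), the
functions $f_{P_n}$, $f_{P_{n-2}}$ satisfy (III).
\item[(b).] The cycles (\ref{Pn}) are related by (\ref{link}).
\end{description}

We use the abbreviations $\beta=\beta_{n-1}$, $B=e^{-\beta}$ and
$x_j=\beta-\beta_j$ for $j\le n-2$. Let $\widehat T$ be $T$ with $\widehat S$ in
place of $S$. It acts on the first $n-1$ tensor factors. Put
\[
w_+=w(\alpha_1,\dots,\alpha_\ell|\beta_1,\dots,\beta_{n-1}),\qquad
w'=w(\alpha_1,\dots,\alpha_{\ell-1}|\beta_1,\dots,\beta_{n-2}).
\]

\begin{lemma}\label{red}
With $Y=\prod_{a<\ell}(\alpha_a-\beta+h)\,w'\otimes v_-$ we have
\[
\res_{\alpha_\ell=\beta}w_+=\prod_{j=1}^{n-2}\frac{x_j+h}{x_j}\cdot Y,
\qquad
w_+\big|_{\alpha_\ell=\beta-h}=-\frac1h\,\widehat T\,Y.
\]
\end{lemma}

\noindent
{\it Proof.} The term $g_M(\alpha_{\sigma(1)},\dots,\alpha_{\sigma(\ell)})$ of
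$w_+$ has a pole at $\alpha_\ell=\beta$ only if $m_\ell=n-1$ and
$\sigma(\ell)=\ell$. The residues of these terms add up to the first formula.

For the second, Lemma \ref{exch} gives
$w_+=\widehat T\,\sZ\,w(\alpha|\beta,\beta_1,\dots,\beta_{n-2})$. A term of the
last function contains the factor $\alpha_\ell-\beta+h$ unless $m_1=1$ and
$\sigma(1)=\ell$. At $\alpha_\ell=\beta-h$ the remaining terms add up to
\[
\frac{(-1)^{\ell-1}}{-h}\prod_{a<\ell}
\Bigl(\frac{\alpha_a-\beta+h}{\alpha_a-\beta}\,(\beta-\alpha_a)\Bigr)\,
v_-\otimes w'=-\frac1h\,\sZ^{-1}Y.
\]
q.e.d.
\vskip3mm

\noindent
{\it Proof of (a).} Let $\beta_1,\dots,\beta_{n-1}$ be real and distinct. By
\S3.3 and \S4.1, $f_n$ is holomorphic in $0<{\rm Im}\,\beta_n<2\pi$ away from
the points $\beta_j+h$. By (I), a permutation of $\beta_1,\dots,\beta_{n-1}$
multiplies $f_n$ by a matrix independent of $\beta_n$. So it is enough to study
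$\beta_n=\beta+h+\varepsilon$ for small $\varepsilon\ne0$.

\vskip2mm\noindent
{\it Step 1. Removing the last particle.}
If $u\otimes v_++u'\otimes v_-$ is killed by $E$, then $u'=-Eu$. Both $f_n$ and
the right hand side of (\ref{III}) are killed by $E$. Hence it suffices to
consider the coefficient of $v_+$ in the last tensor factor. For $\Psi_{P_n}$
this coefficient is
\[
\psi=\frac1{\ell!}\int_{C^\ell}F\,d\alpha,\qquad
F=w_+\,Q_n\prod_{a=1}^\ell\Phi(\alpha_a).
\]
We have to show that $\psi$ has at most a simple pole at $\varepsilon=0$ and that
\begin{equation}\label{goal}
2h\res_{\varepsilon=0}N_n\psi
=-\bigl(1-(-1)^{\frac n2-1}T\bigr)(f_{n-2}\otimes v_-).
\end{equation}
Note that $F$ is symmetric in the $\alpha_a$ and has no pole at
$\alpha_a=\beta_n$.

\vskip2mm\noindent
{\it Step 2. Moving the contour.}
Take a contour $C'$ which separates the poles belonging to
$\beta_1,\dots,\beta_{n-2}$ as $C$ does, and which meets a thin vertical strip
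around $\beta$ only in the segment ${\rm Im}\,\alpha=-\pi/2$. The poles of $F$
belonging to $\beta_n$ are $\beta+\varepsilon,\beta+2h+\varepsilon,\dots$ and
$\beta-h+\varepsilon,\beta-3h+\varepsilon,\dots$. They are on the same sides of
$C'$ as of $C$. Of the poles belonging to $\beta$, exactly two change sides,
namely $\beta$ and $\beta-h$. Thus in each variable
\[
\int_C=\int_{C'}-2h\res_\beta+2h\res_{\beta-h}.
\]
By Lemma \ref{red} and (\ref{k1}),
\begin{align*}
\res_{\alpha_\ell=\beta}F
&=\mu_+\prod_{j=1}^{n-2}\kappa(x_j-2h)\cdot X_+,
&\mu_+&=\kappa(0)\,\kappa(-h-\varepsilon),\\
-\res_{\alpha_\ell=\beta-h}F
&=\mu_-\prod_{j=1}^{n-2}\kappa(x_j-h)\cdot\widehat TX_-,
&\mu_-&=h^{-1}(\res_{-h}\kappa)\,\kappa(-2h-\varepsilon),
\end{align*}
where
\[
X_\pm=Q_n(A',\pm B)\prod_{a<\ell}\bigl((\alpha_a-\beta+h)\Phi(\alpha_a)\bigr)\,
w'\otimes v_-.
\]
The functions $X_\pm$ are regular at $\alpha_a=\beta$, since $w'$ is. They are
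also regular at $\alpha_a=\beta-h$, where the linear factor cancels the pole of
$\Phi$. So a residue can be taken in at most one variable, and by symmetry each
of the $\ell$ variables contributes the same amount. The second relation in
(\ref{k1}) gives
$\prod_j\kappa(x_j-h)\,\widehat T=(-1)^{\frac n2-1}\prod_j\kappa(x_j-2h)\,T$.
We arrive at
\begin{equation}\label{shift}
\psi=\frac1{\ell!}\int_{C'^{\,\ell}}F\,d\alpha
-\frac{2h\prod_j\kappa(x_j-2h)}{(\ell-1)!}
\int_{C'^{\,\ell-1}}\bigl(\mu_+X_++(-1)^{\frac n2-1}\mu_-TX_-\bigr)\,d\alpha.
\end{equation}

\vskip2mm\noindent
{\it Step 3. Reading off the residue.}
The contour $C'$ is fixed and no pole reaches it as $\varepsilon\to0$. So the
integrals of $F$ and $X_\pm$ in (\ref{shift}) are holomorphic at
$\varepsilon=0$. By (\ref{k0}), $\mu_\pm=\varepsilon^{-1}+O(1)$. Hence the pole
is at most simple.

At $\varepsilon=0$, (\ref{link}) and (\ref{k2}) turn $X_\pm$ into
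\[
\pm d_nB^{n-1}(-2h)^{\ell-1}\,Q_{n-2}
\prod_{a<\ell}\prod_{j=1}^{n-2}\kappa(\alpha_a-\beta_j)\;w'\otimes v_-,
\]
which is a multiple of the integrand of $\Psi_{P_{n-2}}\otimes v_-$. Therefore
\[
\res_{\varepsilon=0}\psi=(-2h)^\ell d_nB^{n-1}\prod_j\kappa(x_j-2h)\,
\bigl(1-(-1)^{\frac n2-1}T\bigr)(\Psi_{P_{n-2}}\otimes v_-).
\]
Finally, at $\varepsilon=0$ we have by (\ref{z2})
\begin{align*}
\frac{N_n}{N_{n-2}}\prod_j\kappa(x_j-2h)
&=i^{\frac n2}e^{\frac n2\beta}\zeta(-h)
\prod_{j=1}^{n-2}\bigl(-i\sqrt{2\pi}\,e^{(\beta_j+x_j)/2}\bigr)\\
&=-\frac{\zeta(-h)}{2\pi}(-2h)^{\frac n2}B^{1-n}.
\end{align*}
The last two formulae and the value of $d_n$ give (\ref{goal}). q.e.d.
\vskip3mm

\noindent
{\it Proof of (b).} A vertical bar denotes the substitution $B_{n-1}=B$,
$B_n=-B$. We claim that
\begin{equation}\label{ED}
\mathcal{E}_nD_n\big|=(-1)^q\prod_{a=1}^r(1-A_a^2B^{-2})\cdot
\mathcal{E}_{n-2}D_{n-2},
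\end{equation}
where the right hand side is read as $0$ if $q=0$. For the choice (\ref{D2}) we
have $q=\ell\ge1$ and the claim is immediate. For (\ref{D1}), Laplace expansion
into two Vandermonde determinants gives
\[
D_n=(-1)^{\frac n2}\sum_{I,J}
\frac{\prod_{j\in J}z_jG(B_j)\prod_{i<i'\in I}(z_i+z_{i'})
\prod_{j<j'\in J}(z_j+z_{j'})}{\prod_{i\in I,\,j\in J}(z_j-z_i)},
\]
summed over $I\sqcup J=\{1,\dots,n\}$ with $\sharp J=q$. At $z_n=-z_{n-1}$ a
term survives only if $J$ contains exactly one of $n-1,n$. Since $G$ is even,
either possibility gives $\frac12(-1)^{\sharp I-1}G(B)$ times the term for the
induced partition of $\{1,\dots,n-2\}$. As $\sharp I=n-q$, we get
$D_n|=(-1)^qG(B)D_{n-2}$. The exponential in $G(B)$ cancels
$\mathcal{E}_n|/\mathcal{E}_{n-2}$, and (\ref{ED}) follows.

If $q=0$, both sides of (\ref{link}) now vanish. Let $q\ge1$. By (\ref{ED}),
\begin{equation}\label{K}
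K_n\big|=(-1)^{q+s}\frac{c_n}{c_{n-2}}B^{2s}
\prod_{a=1}^r(1-A_a^2B^{-2})\cdot K_{n-2}.
\end{equation}
Anti-symmetrizing (\ref{Pn}) first in $A_{r+1},\dots,A_\ell$, we obtain
\[
Q_n=\frac1{q!}\Asym(K_n\Delta_q),\qquad
\Delta_q=\prod_{r<a\le\ell}A_a^{m+1-2s}\prod_{r<a<b\le\ell}(A_a^2-A_b^2).
\]
Put $A_\ell=B$ in $Q_n|$. By (\ref{K}) the terms in which $A_\ell$ is an
argument of $K_n$ vanish. Its $q$ possible positions in $\Delta_q$ contribute
equally, and
\[
\Delta_q\big|_{A_\ell=B}=(-1)^{q-1}B^{n-1-2s}
\prod_{r<a<\ell}(1-A_a^2B^{-2})\cdot\Delta_{q-1}.
\]
Multiplying this by (\ref{K}) and anti-symmetrizing in $A'$, we get
(\ref{link}) with the constant $(-1)^{s-1}c_n/c_{n-2}$. By (\ref{cn}) this
constant is $d_n$. q.e.d.

\appendix
\section{Appendix}
For completeness we prove Lemma \ref{exch} and Theorem \ref{npt}. The arguments
are the standard ones, see \cite{NPT,TV}.

\para{A.1.}{Proof of Lemma \ref{exch}.}
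Write $\beta=\beta_j$, $\beta'=\beta_{j+1}$, and let a star denote their
interchange. The operator
$\sP\widehat S(\beta-\beta')=((\beta-\beta')\sP-h)/(\beta-\beta'-h)$ fixes
$v_+\otimes v_+$ and $v_-\otimes v_-$.

If $j,j+1\notin M$, then $g_M^*=g_M$. If $j,j+1\in M$, with corresponding
variables $\alpha,\alpha'$, then $g_M$ is
$y=(\alpha-\beta')(\alpha'-\beta+h)(\alpha-\alpha'+h)$ times a function symmetric
both in $\alpha,\alpha'$ and in $\beta,\beta'$. The difference
$y-y^*=(\beta-\beta')(h^2-(\alpha-\alpha')^2)$ is symmetric in $\alpha,\alpha'$,
so $\Asym g_M^*=\Asym g_M$.

The other sets come in pairs $M'\cup\{j\}$, $M'\cup\{j+1\}$. Up to a common
factor fixed by the star, their functions are
\[
y_1=\frac1{\alpha-\beta},\qquad
y_2=\frac{\alpha-\beta+h}{(\alpha-\beta)(\alpha-\beta')}.
\]
These satisfy $(\beta-\beta')y_2-hy_1=(\beta-\beta'-h)y_1^*$ and the same
identity with $y_1,y_2$ exchanged, as required. q.e.d.

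\para{A.2.}{Proof of Theorem \ref{npt}.}
The weight is clear, and the exchange relation follows from Lemma \ref{exch}.
The coefficient of $v_M$ in $\Psi_P$ is the integral of
$g_MQ\prod_a\Phi(\alpha_a)$. The contour has the poles in
$\beta_j+h+2h\mathbb{Z}$ above it and those in $\beta_j+2h\mathbb{Z}$ below it.
This rule, like $Q$, is unaffected by shifts by $2h$.

\vskip2mm\noindent
{\it Cyclicity.} Replace $\beta_1$ by $\beta_1-2h$. If $m_a>1$, the factor
containing $\alpha_a$ and $\beta_1$ becomes $\kappa(\alpha_a-\beta_1)$ by
(\ref{k1}). If $m_1=1$, replace also $\alpha_1$ by $\alpha_1-2h$. By (\ref{k1})
the factors of $g_M\Phi(\alpha_1)$ containing $\alpha_1$ become
\[
(-1)^{\ell-1}\frac{\Phi(\alpha_1)}{\alpha_1-\beta_1}
\prod_{j\ge2}\frac{\alpha_1-\beta_j+h}{\alpha_1-\beta_j}
\prod_{b\ge2}(\alpha_b-\alpha_1+h),
\]
and the sign is absorbed by moving $A_1$ to the last place in $Q$. Whether or
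not $1\in M$, the result is the coefficient of $\sZ v_M$ in
$\Psi_P(\beta_2,\dots,\beta_n,\beta_1)$.

\vskip2mm\noindent
{\it The equation $E\Psi_P=0$.} For $\sharp M=\ell-1$ and $0\le k\le n$ put
\[
G_k=g_M(\alpha_1,\dots,\alpha_{\ell-1})
\prod_{j\le k}\frac{t-\beta_j+h}{t-\beta_j}
\prod_{m_a\le k}(t-\alpha_a-h)\prod_{m_a>k}(t-\alpha_a+h),
\]
and let $\Asym$ act on $(t,\alpha_1,\dots,\alpha_{\ell-1})$. If $k\notin M$,
then $\Asym(G_k-G_{k-1})=h\Asym g_{M\cup\{k\}}$. If $k=m_a$, then $G_k-G_{k-1}$
is symmetric in $t$ and $\alpha_a$, because
\[
\frac1{\alpha_a-\beta_k}\Bigl(\frac{t-\beta_k+h}{t-\beta_k}(t-\alpha_a-h)
-(t-\alpha_a+h)\Bigr)
=\frac{-h(t+\alpha_a-2\beta_k+h)}{(t-\beta_k)(\alpha_a-\beta_k)}.
\]
Summing over $k$, the coefficient of $v_M$ in $hE\Psi_P$ is the integral of
$(G_n-G_0)\,Q\,\Phi(t)\prod_a\Phi(\alpha_a)$. By (\ref{k1}) the $t$-integral is
$\int_C\bigl(R(t-2h)-R(t)\bigr)dt$ with $R=\Phi G_0Q$. The contours $C$ and
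$C-2h$ separate the poles of $R$ in the same way, and
$R=O(|t|^{\ell-1-n/2})$ tends to $0$ at both ends. Hence the integral vanishes.
q.e.d.

\begin{thebibliography}{99}
\bibitem{BFK} H. Babujian, A. Foerster and M. Karowski,
The nested $SU(N)$ off-shell Bethe ansatz and exact form factors,
arXiv:hep-th/0611012.
\bibitem{BFKZ} H. Babujian, A. Fring, M. Karowski and A. Zapletal,
Exact form factors in integrable quantum field theories: the sine-Gordon model,
Nucl. Phys. B538 (1999), arXiv:hep-th/9805185.
\bibitem{JM} M. Jimbo and T. Miwa,
Quantum KZ equation with $|q|=1$ and correlation functions of the XXZ model in
the gapless regime, J. Phys. A29 (1996).
\bibitem{JMMT} M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama,
Form factors and action of $U_{\sqrt{-1}}(\widetilde{sl}_2)$ on
$\infty$-cycles, arXiv:math/0305323.
\bibitem{KMQ} T. Kojima, K. Miki and Y.-H. Quano,
Annihilation poles of a Smirnov-type integral formula for solutions to quantum
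Knizhnik--Zamolodchikov equation, arXiv:hep-th/9501138.
\bibitem{KS} K. K. Kozlowski and A. Simon,
Form factors of field exponentials in the 1+1 dimensional Sine-Gordon model,
arXiv:2608.14365.
\bibitem{NPT} A. Nakayashiki, S. Pakuliak and V. Tarasov,
On solutions of the KZ and qKZ equations at level zero,
Ann. Inst. H. Poincar\'e 71 (1999), arXiv:q-alg/9712002.
\bibitem{NT} A. Nakayashiki and Y. Takeyama,
On form factors of $SU(2)$ invariant Thirring model,
in MathPhys Odyssey 2001, Birkh\"auser, 2002, arXiv:math-ph/0105040.
\bibitem{S1} F. A. Smirnov,
Form Factors in Completely Integrable Models of Quantum Field Theory,
World Scientific, 1992.
\bibitem{S2} F. A. Smirnov,
Counting the local fields in SG theory, Nucl. Phys. B453 (1995).
\bibitem{T} Y. Takeyama,
Form factors of $SU(N)$ invariant Thirring model,
Publ. Res. Inst. Math. Sci. 39 (2003), 59--116.
\bibitem{TV} V. Tarasov and A. Varchenko,
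Geometry of $q$-hypergeometric functions as a bridge between Yangians and
quantum affine algebras, Invent. Math. 128 (1997).
\end{thebibliography}

\end{document}
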